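\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Fh}{\mathfrak{h}} \newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Hh}{\widehat{\mathfrak{h}}}
\newcommand{\BC}{\mathbb{C}} \newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{{\cal C}} \newcommand{\WW}{{\cal W}}
\newcommand{\FF}{{\cal F}} \newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}} \newcommand{\LL}{{\cal L}}
\newcommand{\GG}{{\cal G}} \newcommand{\TT}{{\cal T}}
\newcommand{\gr}{\operatorname{gr}} \newcommand{\YM}{{\rm YM}}
\newcommand{\head}[1]{\vskip2mm{\bf #1}}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\vskip2mm}
\numberwithin{equation}{section}
\begin{document}
\title{\bf Hilbert Space Representations for the \\ Invariant Charges of the Closed Bosonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Hilbert space representations for Pohlmeyer's invariant charges in four space-time dimensions. A complete Poisson subalgebra, which lacks a single polynomial generator, is quantized as the commutant of the Virasoro constraints of the string with a Liouville mode. The quantum algebra obeys the principle of correspondence to all orders. It has a faithful Poincar\'e covariant representation with positive energy, in which Nambu-Goto strings arise as classical limits. The squared masses are equally spaced, and each mass level is a finite-dimensional irreducible representation. The same holds in dimensions $4\leq D\leq24$. Without the Liouville mode, an invariant survives quantization if and only if it is a trace on the Yang-Mills algebra. These invariants act irreducibly on every massive level of the critical string.
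\end{abstract}

\section{Introduction}

The free bosonic string has been quantized along two lines which have had little contact. The conventional one starts from the Fourier modes and imposes the Virasoro constraints on states. It yields a Hilbert space and a mass spectrum, but its basic operators are not observable. The other one, due to Pohlmeyer \cite{P1,P4}, starts from a complete Poisson algebra $\Fh$ of reparametrization invariant charges \cite{PR1,PR3}. It asks for a deformation of $\Fh$ in which every quantum correction is again an observable (the principle of correspondence). Meusburger and Rehren \cite{MR} constructed such a deformation in every dimension, subject to a generation hypothesis for $\Fh$; see \cite{BEH} for a reformulation of the problem in terms of quasi-Lie bialgebras. They left open the question on which the physical content of the programme depends: which Hilbert space representations describe a string, and what are its masses?

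Positivity alone is not the difficulty. The ambient Lie algebra of \cite{MR} has many finite-dimensional quotients, and their unitary representations can be restricted to the observables at any value of the mass. But they take no account of the constraints. What is wanted is a representation with the Nambu-Goto strings as classical limits.

Bahns \cite{B} showed that normal ordering of the invariants produces unobservable anomalies in every dimension, and concluded that canonical quantization does not represent them. Thiemann \cite{T} represented graph dependent approximants of the invariants by the methods of loop quantum gravity. Schreiber \cite{S1} expressed the classical invariants through DDF variables and proposed to substitute the DDF operators. He later observed \cite{S2} that the resulting expressions are not all defined on the physical states, and related their divergences to the Yang-Mills equations. To our knowledge, no quantum algebra obeying the principle of correspondence has so far been shown to act on a Hilbert space of string states.

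This article provides such an algebra. We consider all normal ordered operators of bounded degree in the oscillators which commute with the quantum constraints. They form an algebra by definition, and we determine exactly which classical invariants occur as their leading terms (Theorem 1). For the ordinary string these are the traces on the Yang-Mills algebra. With one Liouville mode of non-zero background charge, they form a subalgebra $\Fh_0$ such that $\Fh=\Fh_0[B]$, once division by the squared mass is allowed. Here $B$ is one scalar of tensor rank four. The subalgebra $\Fh_0$ distinguishes the same massive strings as $\Fh$ (Prop.\ 1).

For $4\leq D\leq 24$ the resulting quantization of $\Fh_0$ acts faithfully on the physical Hilbert space, irreducibly on each mass level, and with the correct classical limit (Theorem 2). In four dimensions, for instance, there is a series of irreducible representations of dimensions $3,9,22,51,\dots$ with $\alpha'm^2=4(N-\frac18)$, $N=1,2,3,4,\dots$.

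Two limitations should be stated at once. The generator $B$ is not represented; Theorem 1 shows that this is unavoidable in our setting. And our algebra is constructed independently of the one in \cite{MR}. We do not use the generation hypothesis, nor do we claim an embedding into their algebra.

The Hilbert spaces themselves are known: the string with a Liouville mode goes back to \cite{CT}, and is analysed in \cite{DHJ}. That the Yang-Mills equations govern the anomaly of a Wilson line at one loop is familiar from open strings \cite{DO} and from loop operators \cite{BG}. The use of cohomology to control anomalies of non-local charges appears in \cite{Be}. Our main tool for passing to all orders is a computation of Gelfand-Fuks type (cf.\ \cite{F,FKK}), which we prove in full in Sect.\ 4.

\section{Outline of the classical structure}

Let $V=\BR^D$, $D\geq3$, with metric $\eta$ of signature $(-,+,\dots,+)$. We treat one chirality, in units $\hbar=1$, $\alpha'=2$.

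\head{2.1. Invariants \cite{PR1,PR3}:}

The left-moving field $\frac1{2\pi}\sum_n\alpha^\mu_ne^{-in\sigma}$ is encoded in the one-form
$$u^\mu(z)\,dz=\sum_n\alpha_n^\mu z^{-n-1}dz,\qquad z=e^{i\sigma},\qquad \{\alpha^\mu_m,\alpha^\nu_n\}=-im\,\eta^{\mu\nu}\delta_{m+n,0}.$$
The momentum is $P=\alpha_0$, the squared mass is $-P^2$, and the constraints say that $u$ is light-like.

Let $T=\BC\langle A_\mu\rangle$ be the free algebra and $T_\natural=T/[T,T]$ the space of cyclic words. A {\bf trace} is a linear form $t$ on $T_\natural$ supported on words of bounded length. Let $\Phi$ be the path ordered exponential of $a=u^\mu A_\mu dz$ around the unit circle. The invariants are the functionals $Z_t=t(\Phi)$. If $t$ is supported in length $k\geq1$, then $Z_t$ has {\bf rank} $k$, and
\begin{equation}\label{Z}
Z_t=\frac1k\oint t\big(a(z_1)\cdots a(z_k)\big).
\end{equation}
Here and below, $\oint$ extends over the cyclically ordered $k$-tuples on the circle. The $Z_t$ form a Poisson algebra $\Fh$, graded by the rank. The bracket lowers the rank by two.

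The torus $|z_1|=\dots=|z_k|=1$ splits into chambers $C_\pi$, one for each of the $(k-1)!$ cyclic orders $\pi$. Laurent polynomials are dense in the continuous functions on the torus. Hence the integrals $\int_{C_\pi}$ are linearly independent on every non-zero ideal of Laurent polynomials. We call this the {\bf chamber argument}. It shows in particular that $Z_t$ determines $t$.

\head{2.2. The Yang-Mills derivation:}

Define a derivation $\beta$ of $T$ by
\begin{equation}
\beta(A_\mu)=[A_\nu,[A^\nu,A_\mu]].
\end{equation}
The quotient of $T$ by the ideal generated by these elements is the Yang-Mills algebra YM of \cite{CD}. Put $\beta Z_t=Z_{t\circ\beta}$. Since the $\beta(A_\mu)$ are Lie polynomials and $\Phi$ is group-like, $\beta$ is a derivation of the commutative algebra $\Fh$. It lowers the rank by two and annihilates $P$. We define
\begin{equation}
\Fh_0=\operatorname{Ker}\beta\subset\Fh,\qquad \Fh_\YM=\{Z_t:\ t\hbox{ factors through YM}\}\subset\Fh_0 .
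\end{equation}

\head{Proposition 1:}
1. $\beta$ is injective on the span of the cyclic words of length $\geq2$.

2. There is a Lorentz scalar $B\in\Fh$ of rank four with $\beta B=P^2$, and $\Fh[P^{-2}]$ is the polynomial algebra in $B$ over $\Fh_0[P^{-2}]$.

3. If two continuous fields with $P^2\neq0$ give the same values to all elements of $\Fh_0$, then they give the same values to all elements of $\Fh$.

\head{Comment:}
On invariants of rank $\leq4$, $\beta$ takes values in the polynomials in $P$. It therefore annihilates the multiplets $J_1,S_1,S_2,T_2$ of the rest frame, and $\Fh_0[P^{-2}]$ contains the whole algebra $\mathfrak U$ which they generate \cite[Sect.\ 2.5]{MR}.

\head{Proof:}
1. Complexify and use an orthonormal basis $A_1,\dots,A_D$. In length two the kernel is spanned by real symmetric tensors, which we may diagonalize. In $T_\natural$,
$$\beta\Big(\sum h_\mu A_\mu^2\Big)=-2\sum_{\mu<\nu}(h_\mu+h_\nu)[A_\mu,A_\nu]^2 .$$
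For $D\geq3$ this vanishes only if $h=0$. Dually, $\beta\Fh$ contains all $P_\mu P_\nu$, and hence all monomials in $P$ of degree $\geq2$.

Now let $f\neq0$ be a combination of cyclic words of length $k\geq2$ with $\beta f=0$. Its part of highest degree in $A_1$ is annihilated by the derivation $A_\mu\mapsto[A_1,[A_1,A_\mu]]$. Suppose this part has $r$ other letters, and record the powers of $A_1$ in the gaps between them by commuting variables $y_1,\dots,y_r$. The derivation is multiplication by the cyclic sum $\sum(y_i-y_{i+1})^2$, which is injective for $r\geq2$. So $r\leq1$, and $f$ remains non-zero when the letters are made commutative. Thus $t(f)\neq0$ for some $t$ such that $Z_t$ is a monomial in $P$. But then $t=t'\circ\beta$, a contradiction.

2. Take the scalar part of a preimage of $P^2$. The derivation $\beta$ is locally nilpotent and $\beta(B/P^2)=1$. The assertion is then Taylor's formula.

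3. By 2., the two evaluation characters satisfy $\chi_1=\chi_2\circ e^{s\beta}$ for some number $s$. Let $t_n$ be the trace of words of length $2n$ in Dirac matrices $\Gamma_\mu$, and put $f(x)=\sum x^nZ_{t_n}$. From $[\Gamma_\nu,[\Gamma^\nu,\Gamma_\mu]]=4(D-1)\Gamma_\mu$ we get $\beta f=8(D-1)x^2f'$. The functions $f_j=\chi_j(f)$ are entire, by the factorial decay of iterated integrals, and
$$f_1(x)=f_2\Big(\frac{x}{1-8(D-1)sx}\Big).$$
If $s\neq0$, then $f_1$ is bounded at infinity, hence constant. But $f_1'(0)$ is a non-zero multiple of $P^2$. So $s=0$.
\QED

\section{Quantization: the general strategy}

\head{3.1. The ambient algebra and the constraints}

We consider two cases.

{\sl Case I:} $W=V$, and $Q=0$.

{\sl Case II:} $W=V\oplus\BR$ with an additional space-like direction (the Liouville mode, with index $D$), and $Q$ is a non-zero real vector in this direction. We write $p=\alpha_0^D$. The symbol $P$ always refers to $V$.

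Indices $I,J$ run over $W$, and traces and invariants are defined for $W$ as for $V$. The oscillators satisfy $[\alpha^I_m,\alpha^J_n]=m\eta^{IJ}\delta_{m+n,0}$ and $\alpha_n^*=\alpha_{-n}$. Let $\WW_n$ be the space of formal series
$$F=\sum_{k\leq k_0}\ \sum_{n_1+\dots+n_k=n}F_{I_1\dots I_k}(n_1,\dots,n_k):\!\alpha^{I_1}_{n_1}\cdots\alpha^{I_k}_{n_k}\!:$$
with arbitrary coefficients and finite $k_0$. On a vector in a Fock space only finitely many terms act non-trivially. Likewise, Wick's theorem gives each coefficient of a product as a finite sum. So $\WW=\bigoplus\WW_n$ is a $*$-algebra, filtered by the {\bf degree} $k$.

We identify $F$ with its symbol, a polynomial functional of $u$. Its part of degree $k$ is a symmetric linear form on $(W\otimes\Omega)^{\otimes k}$, where $\Omega=\BC[z^{\pm1}]dz$. The top degree part is the {\bf leading term}. On leading terms, the product is the commutative one. The commutator lowers the degree by two, and its part in that degree is $i$ times the Poisson bracket.

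The constraints
\begin{equation}
L_n=\tfrac12\sum_j:\!\alpha_j\cdot\alpha_{n-j}\!:+\,in\,Q\cdot\alpha_n+\tfrac12Q^2\delta_{n,0}
\end{equation}
satisfy the Virasoro relations with $c=\dim W+12Q^2$, and $L_n^*=L_{-n}$. Our algebra of observables is
\begin{equation}
\CC=\{F\in\WW_0:\ [L_n,F]=0\hbox{ for all }n\}.
\end{equation}
It is a filtered $*$-algebra with an action of the Lorentz group of $V$, and $P$ and $p$ are central. We write $\gr\CC$ for its Poisson algebra of leading terms.

\head{3.2. The results}

\head{Theorem 1:} Let $D\geq3$.

1. In case I, $\gr\CC=\Fh_\YM$.

2. In case II, $\gr\CC\subset\Fh_0[p]$, with equality after inverting $P^2$.

3. In case II, set $p$ equal to any real number $p_0$ in $\CC[P^{-2}]$. The resulting filtered $*$-algebra $\Hh$ satisfies $\gr\Hh=\Fh_0[P^{-2}]$ as a Poisson algebra.

\head{Comment:}
Statements 1 and 3 are the principle of correspondence: every classical element has a quantum counterpart, and the corrections to all relations are observables of lower rank. The reflection $\alpha^\mu_n\mapsto-\alpha^\mu_n$ of $V$ is an automorphism. So counterparts can be chosen such that corrections lower the rank in steps of two, that is, by integer powers of $\hbar$.

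\vskip2mm
In case I we put $\Hh=\CC[P^{-2}]$. To state the classical limit, fix past directed null vectors $\ell,\bar\ell\in V$ with $\ell\cdot\bar\ell=-1$. Write $K_n=\ell\cdot\alpha_n$ and $\bar K_n=\bar\ell\cdot\alpha_n$. A {\bf regular string} is a real solution $u$ of the classical constraints in $V$ with $K_0>0$ and $K_n=0$ for $n\neq0$, in which finitely many transverse modes, and at least one with $n\neq0$, are excited.

\head{Theorem 2:}
Assume either case II with $4\leq D\leq24$ and $12Q^2=25-D$, or case I with $D=26$. Put
$$(a_0,d)=\Big(\frac{D-1}{24}-\frac{p_0^2}2,\ D-1\Big)\qquad\hbox{or}\qquad(a_0,d)=(1,24),$$
respectively.

1. For each integer $N\geq0$ with $N>a_0$, and each future directed $P$ with $-P^2=2(N-a_0)$, there is an irreducible $*$-representation of $\Hh$ on a Hilbert space $\HH(P)$. Its dimension is the coefficient of $x^N$ in $\prod_{n\geq1}(1-x^n)^{-d}$.

2. The direct integral $\HH$ of these spaces over the mass shells carries a unitary representation of the Poincar\'e group with positive energy. The representation of $\Hh$ on $\HH$ is covariant and faithful.

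3. For each regular string $u$ there are states $\omega_\lambda$, $\lambda>0$, which are convex combinations of vector states of the $\HH(P)$, with the following property. If $F\in\Hh$ comes from $\CC$ and has leading term $Z$ of rank $k$, then
$$\lim_{\lambda\to\infty}\lambda^{-k}\omega_\lambda(F)=Z(u).$$

\head{Comment:}
The limit in 3.\ is the limit $\hbar=\lambda^{-2}\to0$. For the closed string one takes $\HH(P)\otimes\HH(P)$, with one factor for each chirality. Level matching is automatic because the momentum is common.

\head{3.3. The equations to be solved}

Let $\Fg=\BC[z^{\pm1}]\partial_z$, and put $L_\xi=L_n$ for $\xi=\xi_n:=z^{n+1}\partial_z$. Write
$$\dot\xi=\xi'-\xi/z,\qquad \kappa_\xi(z,w)=\frac{\xi(z)-\xi(w)}{z-w}.$$
Wick's theorem gives $[L_\xi,F]=(sF)(\xi)$ with $s=s_0+s_1+s_2$, where
\begin{align}
s_0F(\xi)&=F'[\partial(\xi u)],\qquad s_1F(\xi)=F'[iQ\,\partial\dot\xi],\nonumber\\
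s_2F(\xi)&=\tfrac12F''[\eta\,\partial_z\partial_w\kappa_\xi].\label{s}
\end{align}
Here $F'$ and $F''$ are the first and second variations with respect to $u$. Indeed, the single contractions follow from $[L_n,\alpha_j]=-j\alpha_{n+j}+in^2Q\delta_{n+j,0}$. For $n>0$ the double contraction is $\frac12\sum ab\,\partial_{\alpha_{-a}}\!\cdot\partial_{\alpha_{-b}}F$, summed over positive $a,b$ with $a+b=n$, and $\sum ab\,z^{a-1}w^{b-1}=\partial_z\partial_w\kappa_{\xi_n}$. The case $n<0$ is analogous.

The operator $s_j$ lowers the degree by $j$, and $s_0$ is the classical action. We extend $s$ to Chevalley cochains, so that $s^2=0$. On a 1-cochain,
$$sG(\xi,\zeta)=[L_\xi,G(\zeta)]-[L_\zeta,G(\xi)]+G([\xi,\zeta]),$$
where the last term belongs to $s_0$. A 1-cochain is {\bf relative} if $G(\xi_n)\in\WW_n$ and $G(\xi_0)=0$. For $F\in\WW_0$ the cochain $sF$ is relative. A relative cochain has no part of degree zero.

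We solve $sF=0$ downwards in the degree. The obstructions lie in the first cohomology of $s_0$, to which we now turn.

\section{The cohomology of the constraints}

\head{Proposition 2:} For $r\geq1$,
$$\dim H_0(\Fg,\Omega^{\otimes r})\leq(r-1)!,\qquad\dim H_1(\Fg,\Omega^{\otimes r})\leq r!+(r-1)!.$$

\head{Proof:}
Let $R=\BC[z_1^{\pm1},\dots,z_r^{\pm1}]$ and $\Delta=\prod_{i<j}(z_i-z_j)$. A {\sl module} is an $R$-module with an action of $\Fg$ obeying the Leibniz rule, where $\xi$ acts on $R$ as $\sum\xi(z_i)\partial_{z_i}$. We abbreviate $H_j(\Fg,M)$ to $H_j(M)$.

A {\sl line} on $r$ points is a module of densities
$$M=\prod_{i<j}(z_i-z_j)^{e_{ij}}\,R\;dz_1^{\lambda_1}\cdots dz_r^{\lambda_r}$$
with integers $e_{ij}\geq0$ and $\lambda_i\geq1$. It is {\sl light} if all $\lambda_i=1$, and {\sl heavy} otherwise. A module is {\sl admissible} if it has a finite filtration whose factors are lines on $r$ points, or heavy lines on fewer points, placed on a diagonal. We prove the stated bounds for all light lines.

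{\sl Step 1: subquotients.} The quotient $M/(z_i-z_j)M$ of a line is a line on $r-1$ points, with weight $\lambda_i+\lambda_j+e_{ij}\geq2$ at the merged point. So $M/\Delta^nM$ is filtered by heavy lines on fewer points.

Every non-zero submodule of $M$ contains some $\Delta^nM$. For it corresponds to a $\Fg$-stable ideal of $R$. After inverting $\Delta$, this ideal is stable under each $\partial_{z_i}$, by the Vandermonde determinant, and so it contains $1$.

By induction on $r$ it follows that a subquotient of a line $M$ is admissible. It has at most one factor on $r$ points, with the same weights as $M$, and none if it is a proper quotient. Hence subquotients of admissible modules are admissible, and the number of light factors does not increase.

{\sl Step 2: vector fields vanishing at the points.} Let $\LL=R\otimes\Fg=R[x^{\pm1}]\partial_x$, with the $R$-linear bracket. Let $q=\prod_i(x-z_i)$ and $\KK=q\LL$. The Chevalley complex of $M$ is $\Lambda_R\LL\otimes_RM$. Denote the boundary of $\theta\otimes m$ by $m\cdot\theta$, so that $m\cdot(f\xi)=-\xi(fm)$. The ideal $\KK$ acts $R$-linearly. On a line,
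\begin{equation}\label{Kact}
m\cdot\theta=-\sum_i(\lambda_i-1)\,\theta'(z_i)\,m\qquad(\theta\in\KK),
\end{equation}
where the prime refers to $x$. On a light line, $m\cdot\theta=-\sum_i\partial_{z_i}(\theta(z_i)m)$ for all $\theta\in\LL$.

If $M\cdot\KK=0$, the complex has the quotient $\Lambda_R(\LL/\KK)\otimes_RM$, whose homology we call $H_j'(M)$. Since $\LL/\KK$ is free, $H'$ has long exact sequences. Moreover $H_0'=H_0$, and $H_1'$ is a quotient of $H_1$. For every module we have the Hochschild-Serre exact sequence
\begin{equation}\label{HS}
H_0\big(H_1(\KK,M)\big)\to H_1(M)\to H_1'(M/M\cdot\KK).
\end{equation}
Indeed, a cycle which becomes a boundary on the right is homologous to an element of $\KK\otimes M+\LL\otimes M\cdot\KK$, hence to one of $\KK\otimes M$. And $\Fg$ acts trivially on its own homology.

Let $M$ be a line, and $f=\prod(x-z_j)^{b_j}$ with all $b_j\geq1$. Then
\begin{equation}\label{factor}
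\big(f\LL/(x-z_i)f\LL\big)\otimes_RM
\end{equation}
is a line on $r$ points, in which $\lambda_i$ is increased by $b_i-1$ and the other weights are unchanged. Since $\Fg$ is perfect, $[q^n\LL,q^n\LL]=q^{2n}\LL$. By (\ref{Kact}), $q^2\LL$ acts trivially on $M$. So $H_1(\KK,M)$ is a subquotient of $(q\LL/q^4\LL)\otimes_RM$, which is filtered by lines (\ref{factor}).

{\sl Step 3: heavy lines have $H_0=H_1=0$.} We use induction on $r$. By (\ref{Kact}), $\bar M=M/M\cdot\KK$ is a proper quotient of a heavy line $M$. By Step 1 and induction, $H_0(\bar M)=H_1(\bar M)=0$. Thus $H_0(M)=H_0(\bar M)=0$ for every heavy line on $r$ points. All factors of $H_1(\KK,M)$ are heavy, so its $H_0$ vanishes too. Now (\ref{HS}) gives $H_1(M)=0$.

{\sl Step 4: light lines have $\dim H_j'\leq(r-1)!$ for $j=0,1$.} For $r=1$ the complex is the de Rham complex of $\BC[z^{\pm1}]$, and the claim holds.

For $r>1$ let $q_0=\prod_{i<r}(x-z_i)$. The element $\theta=q_0\partial_x$ generates the kernel of $\LL/q\LL\to\LL/q_0\LL$. It acts by $m\mapsto-\partial_{z_r}(q_0(z_r)m)$, which is injective. Its cokernel $Y$ is a module on $r-1$ points, annihilated by the corresponding $\KK$. The complex defining $H'(M)$ maps onto the one defining $H'(Y)$. The kernel is spanned by the chains containing $\theta$ and their boundaries, and it is acyclic by injectivity. So $H_j'(M)=H_j'(Y)$.

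Let $M_0$ be the light line on the first $r-1$ points with the same exponents $e_{ij}$. Put $O=M_0[z_r^{\pm1}]$ and $f=\prod_{i<r}(z_r-z_i)^{e_{ir}+1}$. Then $Y$ is a submodule of $O\,dz_r/d(fO)$, where $d$ acts on $z_r$. The residue maps the latter module onto $M_0$, with kernel
$$dO/d(fO)\cong O/(fO+M_0)\cong(z_r-z_1)O/fO.$$
Filter this kernel by adjoining the linear factors of $f$ one at a time. The first occurrences of $z_r-z_2,\dots,z_r-z_{r-1}$ give light lines, and all others give heavy ones. So $Y$ is admissible with at most $r-1$ light factors. Its heavy factors have $H_0'=H_1'=0$ by Step 3. The claim follows by induction.

{\sl Step 5.} On a light line $\KK$ acts trivially. So $H_1(\KK,M)=(q\LL/q^2\LL)\otimes_RM$, which is filtered by $r$ light lines. By (\ref{HS}) and Step 4, $\dim H_1(M)\leq r\,(r-1)!+(r-1)!$.
\QED

The cohomology is best described by words. Let $\GG$ be the free graded algebra on letters $A_I$ of degree 0, {\bf marked} letters $\tilde A_I$ of degree 1, and a letter $\tau$ of degree 2. Let $\GG_\natural^j$ be the part of degree $j$ in its quotient by graded commutators. Thus $\GG^0_\natural$ consists of the cyclic words, and $\GG^1_\natural$ of the cyclic words with one marked letter. For a linear form $g$ on $\GG^1_\natural$ supported in length $k$, put
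\begin{equation}
G_g(\xi)=\oint g\big(\dot\xi(z_1)\tilde a(z_1)\,a(z_2)\cdots a(z_k)\big),\qquad\tilde a=u^I\tilde A_Idz.
\end{equation}

\head{Proposition 3:}
1. The solutions $F\in\WW_0$ of $s_0F=0$ are the invariants $Z_t$ of $W$.

2. The relative $s_0$-cocycles of degree $k\geq1$ are the cochains $G_g+s_0F$ with $F\in\WW_0$ of degree $k$. The form $g$ is uniquely determined.

\head{Proof:}
It suffices to find the cohomology with values in the full dual of $\Omega^{\otimes k}$. One then tensors with the dual of $W^{\otimes k}$ and takes invariants of the symmetric group. This cohomology is dual to the homology in Prop.\ 2, and it is represented by cochains of $\xi_0$-weight zero.

The $(k-1)!$ integrals $\int_{C_\pi}\omega$ are invariant and independent. This proves 1.

Both $\xi\mapsto\dot\xi$ and $\xi\mapsto\xi/z$ are cocycles with values in functions. They give the $k!$ cocycles $\int_{C_\pi}\dot\xi(z_i)\,\omega$, and the $(k-1)!$ cocycles $\int_{C_\pi}z_1^{-1}\xi(z_1)\,\omega$. The former vanish at $\xi_0$, as do coboundaries of weight zero. The latter take independent values at $\xi_0$.

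To separate the former, we use {\bf test fields}. These are Laurent polynomials $\theta(x;z_1,\dots,z_k)$ divisible by $q(x)$, viewed as chains in $\Fg\otimes\Omega^{\otimes k}$. They are cycles by (\ref{Kact}). The cocycle labelled by $\pi,i$ takes the value $\int_{C_\pi}\theta'(z_i)\,dz_1\cdots dz_k$ on $\theta$. For $\theta=f(z_1,\dots,z_k)\,q^2/(x-z_i)$, only $\theta'(z_i)$ is non-zero. The chamber argument now shows that these $k!$ classes are independent.

By Prop.\ 2 we have found a basis of the first cohomology. A relative cocycle involves only the first $k!$ classes.
\QED

Define two odd derivations of $\GG$, vanishing on the $A_I$, by
\begin{align}
d_1\tilde A_I&=[Q\cdot A,A_I],& d_1\tau&=Q\cdot\tilde A,\nonumber\\
d_2\tilde A_I&=[A_J,[A^J,A_I]],& d_2\tau&=[A^I,\tilde A_I].
\end{align}
The Jacobi identity gives $d_1^2=d_2^2=d_1d_2+d_2d_1=0$.

\head{Proposition 4:}
1. $s_1Z_t=iG_{t\circ d_1}$, and $s_2Z_t=\frac12G_{t\circ d_2}$ modulo $s_0$-coboundaries.

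2. Let $j=1$ or $2$. If $s_jG_g$ is an $s_0$-coboundary, then $g\circ d_j=0$.

\head{Proof:}
1. Fix the points $z_1,\dots,z_k$ which carry the fields $u$ that are not varied. They cut the circle into arcs. The operator $s_1$ inserts $iQ\cdot A\,d\dot\xi$ into each arc. Integrate, and collect the two boundary terms at $z_l$. They replace the letter $A_I$ at $z_l$ by $i\dot\xi(z_l)[Q\cdot A,A_I]$. This is the first formula.

The cochain $s_2Z_t$ is a relative $s_0$-cocycle, by $s^2=0$ for $Q=0$. By Prop.\ 3, its class can be read off on test fields. It is the sum over ordered pairs of arcs $\gamma,\gamma'$ of $\frac12\int_\gamma\int_{\gamma'}\partial_z\partial_w\kappa_\xi$, with $A_J$ inserted in $\gamma$ and $A^J$ in $\gamma'$. This includes $\gamma=\gamma'$, because $\kappa_\xi$ is symmetric. Each integral is an alternating sum of values $\kappa_\xi(z_l,z_m)$. On a test field these are $\delta_{lm}\theta'(z_l)$. The terms at $z_l$ therefore replace $A_I$ by
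\begin{equation}\label{YM}
\tfrac12\theta'(z_l)\,\big(A_JA^JA_I-2A_JA_IA^J+A_IA_JA^J\big)=\tfrac12\theta'(z_l)\,d_2\tilde A_I .
\end{equation}

2. Let $\Theta(x,y;z_1,\dots,z_k)$ be a Laurent polynomial which is antisymmetric in $x,y$ and divisible by $q(x)q(y)(x-y)^3$. It is a cycle in $\Lambda^2\Fg\otimes\Omega^{\otimes k}$, so coboundaries vanish on it. We evaluate $s_jG_g$ on $\Theta$. All derivatives of $\Theta$ of order $\leq2$ vanish at $x=y$.

If only unmarked fields are varied, the calculation in 1.\ applies. It gives terms $\Theta_{xy}(z_l,z_m)$, with $d_j\tilde A$ at one of the two points and the mark at the other. The terms with $l=m$ vanish.

Suppose the marked field, at a point $x$ of an arc $\gamma$, is varied. For $j=1$ this gives $\int_\gamma\Theta_{xxy}(x,x)dx$, with $iQ\cdot\tilde A$ inserted in $\gamma$. For $j=2$ it is contracted with an unmarked field at $w$. The integrand is $\dot\zeta(x)\,\partial_x\partial_w\kappa_\xi(x,w)$, antisymmetrized in $\xi,\zeta$. Integrate over $w$ first. The boundary terms at $w=z_l$ involve only derivatives of $\Theta$ of order $\leq2$ at $x=y$, and vanish. At $w=x$ we have $\partial_x\kappa_\xi=\frac12\xi''(x)$. The two boundary terms there give $\int_\gamma\Theta_{xxy}(x,x)dx$, with $\frac12[A^I,\tilde A_I]$ inserted in $\gamma$.

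Up to a non-zero constant, the total is thus
$$\sum_\pi\int_{C_\pi}\Big(\sum_{l<m}c_{\pi,lm}\,\Theta_{xy}(z_l,z_m)+\sum_\gamma c_{\pi,\gamma}\int_\gamma\Theta_{xxy}(x,x)\,dx\Big)dz_1\cdots dz_k .$$
Up to signs, $c_{\pi,lm}$ is the value of $g\circ d_j$ on the cyclic word with the letters $l,m$ marked. Likewise $c_{\pi,\gamma}$ is its value on the word with $\tau$ inserted in $\gamma$.

Suppose the total vanishes for all $\Theta$. First take $\Theta=q(x)^2q(y)^2(x-y)^3(f(x)+f(y))$, with $f$ an arbitrary Laurent polynomial in $x,z_1,\dots,z_k$. Only the second sum contributes, and the chamber argument in $k+1$ variables gives $c_{\pi,\gamma}=0$. Then take
$$\Theta=f(z_1,\dots,z_k)\,(x-y)^3\big(\theta_l(x)\theta_m(y)+\theta_m(x)\theta_l(y)\big),\qquad\theta_l=\frac{q^2}{x-z_l}.$$
This isolates the pair $l,m$, and gives $c_{\pi,lm}=0$.
\QED

\section{The Principle of Correspondence}

We prove Theorem 1. Both cases use the following remark. Let $F\in\WW_0$, and let $sF\neq0$ have degree $j$. Then $j\geq1$, and the leading term of $sF$ is an $s_0$-cocycle. By Prop.\ 3, after adding to $F$ a term of degree $j$, the part of degree $j$ of $sF$ is some $G_g$. We call $g$ the {\bf obstruction} of $F$.

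\head{5.1. Case I}

Here $s=s_0+s_2$, and we may work with a fixed parity of the degree. Let $F\in\CC$ have degree $k$. Then $F_k=Z_t$ by Prop.\ 3, and $s_2Z_t+s_0F_{k-2}=0$. So $t\circ d_2=0$ by Prop.\ 4. This says precisely that $Z_t\in\Fh_\YM$.

For the converse we use three known results. First, $(\GG,d_2)$ is a free resolution of YM \cite[Theorem 1]{MS}. Second, for a free resolution, the homology of $\GG_\natural$ in degree one is the cyclic homology $HC_1$ of the algebra \cite{FT}. Third, for $D\geq3$ the Hilbert series of $HC_1(\YM)$ is $Dx^3+\binom D2x^4$ \cite[Theorem 1.1]{HS}. In this grading $A$ has weight 1 and $\tilde A$ has weight 3. Together they show:
\begin{equation}\label{exact}
\hbox{$g$ of length $j\geq3$, \ $g\circ d_2=0$}\quad\Longrightarrow\quad g=t'\circ d_2
\end{equation}
for some trace $t'$ of length $j+2$.

Let $Z_t\in\Fh_\YM$ have rank $k$. By Prop.\ 4 there is an $F$ with leading term $Z_t$ such that $sF$ has degree $j\leq k-4$. Let $g$ be its obstruction. The part of degree $j-2$ of $s(sF)=0$ shows that $s_2G_g$ is an $s_0$-coboundary. Hence $g\circ d_2=0$.

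We claim that $g=t'\circ d_2$ also if $j\leq2$. In that case $sF=G_g$ exactly, so
$$[L_n,F]=n\,\alpha_n\cdot(hP+v)$$
with a constant matrix $h$ and a constant vector $v$. In the Fock space of momentum $P$, let $F$ act on the ground state $|P\rangle$ by a number $f(P)$. Let it act on the states $\epsilon\cdot\alpha_{-1}|P\rangle$ by the matrix $f(P)+X(P)$. Both are polynomial in $P$. Apply the relation with $n=-1$ to the ground state, and with $n=1$ to the first level. This gives
$$X(P)P=hP+v=X(P)^{\rm T}P .$$
Hence $v=0$ and $h=X(0)=h^{\rm T}$. So $g=0$ if $j=1$. If $j=2$, then $g$ is symmetric, and by Prop.\ 1.1 in length two it is of the form $t'\circ d_2$. This proves the claim.

Now subtract from $F$ the invariant $2Z_{t'}$ and a suitable term of degree $j$. By Prop.\ 4 the degree of $sF$ decreases. The leading term of $F$ is unchanged, since $j+2<k$. After finitely many steps, $sF=0$. This proves statement 1.

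\head{5.2. Case II}

Write $y=A_D$, so that $Q\cdot A$ is a non-zero multiple of $y$. We first compute the homology of $(\GG_\natural,d_1)$ in degrees 0 and 1.

Words of degree one containing $\tilde A_D$ are boundaries of words containing $\tau$. So we may divide by the subcomplex of words containing $\tilde A_D$ or $\tau$. Consider the remaining words with $r\geq1$ letters from $V$, marked or not. Record the powers of $y$ in the gaps by variables $y_1,\dots,y_r$. Before dividing by cyclic permutations, the complex is $V^{\otimes r}$ tensored with the Koszul complex of the $r$ linear forms $y_{l-1}-y_l$, $l$ mod $r$. The only linear relation among these forms is that their sum vanishes. Therefore:

$\bullet$ $H_0=\BC[y]\otimes T_\natural$, where $T$ refers to $V$.

$\bullet$ $H_1$ has the basis $y^n\tilde w$. Here $n\geq0$, $w$ runs over the non-empty cyclic words in the $A_\mu$, and $\tilde w$ is the sum of all ways to mark one letter of $w$.

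$\bullet$ $d_2$ induces the map $H_1\to H_0$, $y^n\tilde w\mapsto y^n\beta(w)$.

\noindent The last item holds because $y$ commutes with the $A_\mu$ in $H_0$. For the same reason, the $Z_t$ with $t\circ d_1=0$ are exactly the elements of $\Fh[p]$. Among them, $\Fh_0[p]$ is singled out by the condition that $t\circ d_2$ vanishes on $d_1$-cycles.

Let $F\in\CC$ have degree $k$. Then $F_k=Z_t$, and $s_1F_k+s_0F_{k-1}=0$. By Props.\ 3 and 4, $t\circ d_1=0$, so $s_1F_k=0$ and $F_{k-1}=Z_{t''}$ for some $t''$. The next equation, $s_2F_k+s_1F_{k-1}+s_0F_{k-2}=0$, gives
\begin{equation}\label{second}
\tfrac12\,t\circ d_2+i\,t''\circ d_1=0 .
\end{equation}
So $t\circ d_2$ vanishes on $d_1$-cycles, and $Z_t\in\Fh_0[p]$.

Conversely, let $Z_t\in\Fh_0[p]$ have degree $k$ and be even under the reflection of $V$. This reflection commutes with $s$, so we may keep all corrections even. Equation (\ref{second}) has a solution $t''$. Hence there is an $F=Z_t+Z_{t''}+F_{k-2}$ such that $sF$ has degree $j\leq k-3$. Let $g$ be its obstruction. The part of degree $j-1$ of $s(sF)=0$ gives $g\circ d_1=0$, by Prop.\ 4.

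Thus $g$ defines a form on $H_1$. It is supported on words $w$ of even length, hence of length $\geq2$, where $\beta$ is injective by Prop.\ 1. So there is a trace $t_1$ of length $j+2$ with $t_1\circ d_1=0$, such that $g-\frac12t_1\circ d_2$ vanishes on all $d_1$-cycles. Consequently
$$g=\tfrac12\,t_1\circ d_2+i\,t_2\circ d_1$$
with $t_2$ of length $j+1$. Subtract from $F$ the sum $Z_{t_1}+Z_{t_2}$ and a suitable term of degree $j$. Since $s_1Z_{t_1}=0$, Prop.\ 4 shows that the degree of $sF$ decreases. The leading term is unchanged, since $j+2<k$. By induction, $Z_t\in\gr\CC$.

If $Z\in\Fh_0[p]$ is odd, then each $P_\mu Z$ is even, and so $P^2Z\in\gr\CC$. This proves statement 2.

For statement 3, a lift of $Z\in\Fh_0[P^{-2}]$ keeps its leading term when we set $p=p_0$. Conversely, let $F\in\CC[P^{-2}]$ have a non-zero image of degree $j$. If $\deg F>j$, the leading term of $F$ is divisible by $p$. By statement 2 we can then lower $\deg F$ by subtracting some $(p-p_0)F'$ with $F'\in\CC[P^{-2}]$. After finitely many steps, $\deg F=j$. The leading term of the image is then that of $F$ at $p=0$, and lies in $\Fh_0[P^{-2}]$.
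\QED

\head{Comment:}
By Prop.\ 4, $B$ has a correction $\widehat B$, by a quadratic term in the $\alpha^\mu_n$, such that $[L_n,\widehat B]$ is a non-zero multiple of $nP\cdot\alpha_n$. Adjoin position operators, and let $M^{IJ}$ be the Lorentz generators of $W$. In case II, $[L_n,P_\mu M^{\mu D}]$ is also a non-zero multiple of $nP\cdot\alpha_n$. So a combination of $\widehat B$ and $P_\mu M^{\mu D}$ commutes with all constraints. But it does not commute with $p$, and so it does not act within a mass level.

\section{Hilbert space representations}

We prove Theorem 2. Its hypotheses say that $c=26$.

\head{6.1. The physical states}

Let $\FF(P)$ be the Fock space with momentum $P$, and with $p=p_0$ in case II. It carries an indefinite hermitean form. Assume $K_0=\ell\cdot P\neq0$. The $d$ directions of $W$ orthogonal to $\ell,\bar\ell$ generate a positive definite Fock space $\FF^\perp=\bigoplus_N\FF^\perp_N$. It carries a unitary Virasoro representation $L_n^\perp$ with central charge 24, and
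\begin{equation}\label{Llc}
L_n=L_n^\perp-\sum_j:\!K_{-j}\bar K_{n+j}\!:\,,\qquad[\bar K_j,K_{-j}]=-j .
\end{equation}
A vector is physical if $L_n\psi=\delta_{n,0}\psi$ for $n\geq0$. Physical vectors lie at the level $N$ given by $-P^2=2(N-a_0)$.

We use the no-ghost theorem \cite{GT} in the following form, valid for any unitary transverse Virasoro module with central charge 24 (see \cite[Sect.\ 5]{Bo}, and \cite{DHJ} for case II). {\sl The physical space is the direct sum of its radical and of the subspace $\TT$ of physical vectors with $K_n\psi=0$ for all $n>0$. The space $\TT$ is positive definite and has the dimension of $\FF_N^\perp$.}

Let $\HH(P)$ be the physical space modulo its radical. The algebra $\CC$ preserves the physical space. Being closed under $*$, it also preserves the radical. For $P^2\neq0$ we obtain a $*$-representation of $\Hh$ on $\HH(P)$, of the stated dimension.

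Lorentz transformations of $V$ map $\FF(P)$ isometrically to $\FF(\Lambda P)$. They commute with the $L_n$ and act covariantly on $\CC$. So the $\HH(P)$ form homogeneous hermitean bundles over the forward mass shells. Their square integrable sections form $\HH$, on which translations act by $e^{iP\cdot x}$. The algebra $\Hh$ acts fibrewise. Its domain is the space of continuous, compactly supported sections on finitely many shells. These are analytic vectors, so hermitean elements are essentially self-adjoint.

It remains to prove the classical limit, faithfulness and irreducibility.

\head{6.2. The light-cone form of the observables}

Vectors in $\TT$ contain no creation operators $\bar K_{-n}$. Let $\Pi$ be the map which sets all $K_{-n}$, $n>0$, to zero in such a vector. It preserves scalar products, and so identifies $\HH(P)\cong\TT$ unitarily with $\FF_N^\perp$.

Fix $K_0$ and the transverse momentum, and let $\bar K_0=(L_0^\perp-1)/K_0$ vary with $N$. Then $F\in\CC$ defines an operator $F^{\rm lc}$ on $\FF^\perp$ which preserves the level. We assign degree 1 to $K_0$ and to the transverse modes, and degree 0 to the number $p_0$.

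\head{Proposition 5:}
Let $F\in\CC$ have degree $k$ after setting $p=p_0$. Then $F^{\rm lc}$ is a normal ordered series in the transverse modes and $K_0^{\pm1}$, of degree $\leq k$, with a bounded number of factors in each term. Its part of degree $k$ arises from the leading term of $F$ by the classical substitution
\begin{equation}\label{subst}
K_n=0\quad(n\neq0),\qquad\bar K_n=\frac1{2K_0}\sum_j\alpha_j^\perp\cdot\alpha^\perp_{n-j}.
\end{equation}

\head{Proof:}
In a matrix element between vectors of $\TT$, normal ordered monomials containing some $K_n$, $n\neq0$, vanish. For a list $S$ of positive integers, let $\bar K_S=\prod_{j\in S}\bar K_j$, and define $U_S$ by $\Pi\bar K_S\psi=U_S\Pi\psi$ for $\psi\in\TT$. For $n>0$, (\ref{Llc}) gives
$$K_0\bar K_n\psi=L_n^\perp\psi-\sum_{j>0}K_{-j}\bar K_{n+j}\psi .$$
Applying $\Pi\bar K_S$, we find
\begin{equation}\label{rec}
K_0\,U_{S,n}=L_n^\perp U_S+\sum_{j\in S}j\,U_{S\setminus j,\,n+j}\,.
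\end{equation}
By induction, $U_S$ is a polynomial in the $L^\perp_n$ and $K_0^{-1}$. It equals $\prod_{j\in S}(L_j^\perp/K_0)$ up to terms of degree $\leq|S|-2$.

A monomial $\bar K_{S'}^*X\bar K_S$, with $X$ transverse, acts as $U_{S'}^*XU_S$. Normal ordering this operator only adds terms of lower degree. Only finitely many monomials of $F$ act on a given level, so each normal ordered coefficient of the sum is a finite sum.
\QED

\head{6.3. The classical limit and faithfulness}

Let $u$ be a regular string. Multiply its $K_0$ and its transverse momentum by $\lambda$. Let $\psi_\lambda\in\FF^\perp$ be the normalized coherent state whose eigenvalues are $\lambda$ times the transverse modes of $u$, with the Liouville oscillators in their ground state.

The expectation value in $\psi_\lambda$ of a normal ordered series is its symbol at these eigenvalues. This is a finite sum, since only finitely many modes are excited. The substitution (\ref{subst}) solves the classical constraints. So Prop.\ 5 gives
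$$\langle\psi_\lambda,F^{\rm lc}\psi_\lambda\rangle=\lambda^kZ(u)+O(\lambda^{k-1}).$$
The left side is a convex combination over the levels $N$. The finitely many levels $N\leq a_0$ contribute $O(e^{-\varepsilon\lambda^2})$ for some $\varepsilon>0$. Omit them and normalize. The result is the state $\omega_\lambda$ of statement 3.

Suppose $F\neq0$ acts as zero on $\HH$, hence by continuity on every $\HH(P)$. After multiplication by a power of $P^2$, we may assume that it comes from $\CC$. Its leading term $Z_t\neq0$, of rank $k$, then vanishes on all regular strings.

Iterated integrals are continuous in the $L^1$ norm of the field. Under (\ref{subst}), they are therefore continuous in the $L^2$ norm of its transverse components. So $Z_t$ vanishes also on piecewise constant light-like fields in this gauge. This means that
$$t\big(e^{is_1v_1\cdot A}\cdots e^{is_kv_k\cdot A}\big)=0$$
for all $s_j>0$ and all null vectors $v_j$ with $\ell\cdot v_j>0$. The left side is a polynomial in the $s_j$. Its multilinear coefficient gives $t(v_1\!\cdot\!A\cdots v_k\!\cdot\!A)=0$. These null vectors span $V$, so $t=0$, a contradiction. Thus the representation is faithful.

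\head{6.4. Irreducibility}

Choose $\ell,\bar\ell$ so that $P$ lies in their span. Let $E$ be the complexified transverse part of $V$; its dimension is $D-2\geq2$. Let $\cal A$ be the image of $\Hh$ in ${\rm End}\,\FF_N^\perp$. It is a $*$-algebra, so it suffices to show that its commutant is trivial.

Let $\epsilon\in E$ be isotropic, and put $b_n=\epsilon\cdot\alpha_n$. We claim that
\begin{equation}\label{mono}
b_{n_1}\cdots b_{n_r}\in{\cal A}\qquad\hbox{whenever}\quad n_1+\dots+n_r=0 .
\end{equation}
Every invariant built from $\epsilon\cdot u$ and $\ell\cdot u$ alone belongs to $\CC$ without corrections, because $s_1$ and $s_2$ vanish on it. Take the cyclic word with $r$ letters $\epsilon$, separated by $j_1,\dots,j_r$ letters $\ell$. Its light-cone form is a non-zero multiple of
$$\oint\delta_1^{j_1}\cdots\delta_r^{j_r}\;\epsilon\!\cdot\!u(z_1)\cdots\epsilon\!\cdot\!u(z_r)\,dz_1\cdots dz_r ,$$
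where the $\delta_l$ are the angles between consecutive points. Only finitely many monomials in the $b_n$ act on $\FF^\perp_N$, and $\cal A$ is closed. So by the Weierstrass theorem we may replace $\prod\delta_l^{j_l}$ by any continuous function of the angles. The function $z_1^{n_1}\cdots z_r^{n_r}$ is one such. Summing over the cyclic orders of $n_1,\dots,n_r$ gives the integral over the whole torus, which proves (\ref{mono}).

The matrices $\epsilon\otimes\epsilon$ span the traceless symmetric matrices, which generate $\mathfrak{sl}(E)$. So the operators $b_{-n}b_n$ generate one copy of $\mathfrak{sl}(E)$ for each $n>0$. For a partition $\nu$ with $m_n$ parts equal to $n$, put $E_\nu=\bigotimes_n{\rm Sym}^{m_n}E$. These are pairwise inequivalent irreducible modules for the sum of the copies, and
$$\FF^\perp_N=\bigoplus_{|\nu|\leq N}E_\nu\otimes\FF^{\rm L}_{N-|\nu|}.$$
Here $\FF^{\rm L}$ is the Liouville Fock space in case II, and $\FF^{\rm L}=\FF_0^{\rm L}=\BC$ in case I.

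An operator in the commutant of $\cal A$ therefore has the form $\bigoplus_\nu1\otimes C_\nu$. If $\nu$ has a part $n\geq2$, then $b_{-1}^nb_n$ maps $E_\nu$ non-trivially to the space in which that part is replaced by $n$ parts equal to 1. Hence $C_\nu$ depends only on $j=N-|\nu|$; call it $C_j$. In case I this finishes the proof.

In case II we use in addition the totally antisymmetric invariant of rank three in $V$. It is a multiple of $P^{[\mu}S^{\nu\rho]}$, where $S$ is the oscillator part of the Lorentz generators. It too needs no corrections. Contract it with $\ell$, $\bar\ell$ and a non-zero real vector $e\in E$. By (\ref{rec}), its light-cone form is a non-zero multiple of
$$\sum_{n>0}\frac1n\big(L^\perp_{-n}\;e\!\cdot\!\alpha_n-e\!\cdot\!\alpha_{-n}\,L_n^\perp\big).$$
Its block from Liouville level $j$ to level $j+n\leq N$ is $\frac1n\,e\cdot\alpha_n\otimes L^{\rm L}_{-n}$, where $L^{\rm L}$ is the Liouville part of $L^\perp$. The first factor is non-zero. Therefore
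$$C_{j+n}L^{\rm L}_{-n}=L^{\rm L}_{-n}C_j .$$
The Virasoro module $\FF^{\rm L}$ has central charge $26-D>1$ and lowest weight $\frac12(p_0^2+Q^2)>0$. The Verma module with these values is irreducible \cite{KR}, and it has the same character. So $\FF^{\rm L}$ is generated from its ground state by the $L^{\rm L}_{-n}$. Hence every $C_j$ equals the number $C_0$. This completes the proof of Theorem 2.
\QED

\section{Conclusion}

The invariant charges can be quantized on the physical states of the string. For $4\leq D\leq24$, the complete subalgebra $\Fh_0$ has a quantization obeying the principle of correspondence, whose irreducible representations include the mass levels
$$\alpha'm^2=4\Big(N-\frac{D-1}{24}+\frac{p_0^2}2\Big)>0 .$$
Since the mass is central, the non-massive levels can be omitted. The states of one chirality at a given level, of all spins, form a single multiplet of the observable algebra. The same is true for the critical string, with $\Fh_\YM$ in place of $\Fh_0$.

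The anomalies of normal ordering found in \cite{B} are thus largely removable, by corrections of lower rank which need not be classical invariants. What cannot be removed is the one-loop term (\ref{YM}). With the Liouville mode it excludes only $B$. In the rest frame, $B$ measures the mean square extension of the chiral string, up to terms involving only mass and spin. This quantity has long been known to diverge logarithmically \cite{KKS}.

Several questions remain. Our corrections are ordered by the tensor rank, and we have not shown that they respect the finer degree used in \cite{P4,MR}. For $D\leq24$ our representations contain one tower of oscillators beyond the $D-2$ transverse ones. We have not classified all representations with a string-like classical limit. In particular, we leave open whether some other quantization of the whole of $\Fh$, such as that of \cite{MR}, has one.

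\end{document}
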